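```latex
\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Dimension reduction for electro-elastic plates\\
with general prestrain on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calY}{\mathcal{Y}}
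\newcommand{\bfk}{\boldsymbol{k}}
\newcommand{\nch}{n_{\mathrm{ch}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\se}{\mathfrak{se}(3)}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hol}{Hol}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We derive a bending model for a thin, prestrained dielectric sheet from
three-dimensional electro-elasticity. Buryachenko, Glitzky, Liero and Zwicknagl
treated convex mid-planes, compatible prestrains and a very weak hyperstress.
We allow every bounded Lipschitz mid-plane, every bounded prestrain field, and
the whole range of hyperstress exponents for which the plate can bend. At the
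critical exponent the hyperstress survives in the limit. We show that saddle
points need not exist, whereas min--max solutions always exist and converge.
We also correct the effective permittivity of layered anisotropic sheets.
The main tool is a new density theorem: on every bounded Lipschitz domain in
the plane, isometric immersions that are smooth up to the boundary are dense
among those of class $W^{2,r}$, $2\le r<\infty$. This removes the additional
boundary regularity from a theorem of Hornung.
\end{abstract}

\tableofcontents

\section{Introduction}

Friesecke, James and M\"uller \cite{FJM} obtained Kirchhoff's plate theory as a
$\Gamma$-limit of nonlinear elasticity. Their result was extended to prestrains
of the order of the thickness $\eps$ by Schmidt \cite{Sch} and by Agostiniani,
Lucantonio and Lu\v{c}i\'c \cite{ALL}, under structural conditions on the
prestrain. For purely elastic energies without second gradients, these
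conditions were removed by Padilla-Garza \cite{PG}; see also \cite{BNPS}.

Buryachenko, Glitzky, Liero and Zwicknagl \cite{BGLZ} couple such a plate to an
electrostatic potential $\varphi$. Their free energy
$\calF_\eps(y,\varphi)=\calM_\eps(y)-\calE_\eps(y,\varphi)$ is minimized in the
deformation $y$ and maximized in $\varphi$. The mechanical part $\calM_\eps$
contains a hyperstress term with growth exponent $q_H>3$ and weight
$\eps^{\alpha_H-2}$. Their main theorem consists of asymptotic bounds in the
spirit of epi/hypo-convergence \cite{AW}, which imply that limits of saddle
points are saddle points of a plate energy $\calF_0$. It requires a convex
mid-plane $\omega$ with piecewise $C^1$ boundary, the inequality
$\alpha_H>2+2q_H$, and their assumption (A6). The latter says that the stored
energy does not depend on the thickness variable and that the averaged in-plane
prestrain satisfies $\operatorname{curl}\operatorname{curl}\ol B_{2\times2}=0$.
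The removal of (A6) is expected in \cite[Section~5]{BGLZ}, and the existence
of saddle points is left open there.

Our main result, Theorem~\ref{thm:main}, holds for every bounded Lipschitz
domain $\omega$, without (A6), and for all $\alpha_H\ge2$. This range is
optimal, since only rigid limits occur for $\alpha_H<2$. The mechanical limit
of \cite{BGLZ} is valid precisely for $\alpha_H>2$, and a new one appears at
$\alpha_H=2$. The existence question has a negative answer in general, even
under all hypotheses of \cite{BGLZ} (Theorem~\ref{thm:nosaddle}). We therefore
also treat the problem $\min_y\max_\varphi\calF_\eps$, which is always
solvable, and prove that its solutions converge. Electrostatic min--max
problems for nematic elastomer bilayers were studied, in a different regime, by
Cesana and Le\'on Baldelli \cite{CL}. Finally, the effective permittivity of
\cite{BGLZ} has to be changed when an anisotropic permittivity varies across
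the thickness (Remark~\ref{rem:perm}).

The main difficulty is the recovery sequence. For $\alpha_H$ at or near $2$ it
needs tight control of second derivatives, which we obtain by starting from
smooth isometries. Their density in $W^{2,2}_\iso(\omega)$ was proved by Pakzad
\cite{Pak} for convex domains. Hornung \cite{Hor1,Hor2} extended it to
Lipschitz domains under an additional condition on the boundary, which holds if
the boundary is piecewise $C^1$; see \cite[Section~1]{DKM} for a recent
account. Theorem~\ref{thm:density} shows that no additional condition is
needed. Like Pakzad and Hornung, we modify the surface along its rulings, and
the idea of keeping the frame at the ends of a modified piece fixed is
Hornung's. The new points are a Vitali covering by thin conical bands, and a
correction by finitely many cylindrical bands that closes the surface around
the holes of $\omega$.

Outline of the paper: Section~\ref{sec:model} introduces the two models and the
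assumptions. Section~\ref{sec:prelim} treats fixed thickness and the limit of
the electrostatic energy. Section~\ref{sec:main} contains the dimension
reduction and the example without saddle points. The density theorem is proved
in Section~\ref{sec:density}, which is independent of the physical model.
Section~\ref{sec:conclusion} gives concluding remarks, and
Appendix~\ref{app} states the three results that we import.

\section{Setup for the coupled electro-elastic model}\label{sec:model}

\subsection{Notation}

\begin{itemize}
\item $\omega\subset\R^2$ is a bounded (connected) Lipschitz domain, and
$\Omega=\omega\times(-\frac12,\frac12)$. We write $x=(x',x_3)$ and identify
$\R^2$ with $\R^2\times\{0\}$. Functions on $\omega$ are also regarded as
functions on $\Omega$.
\item $\nabla_\eps=(\partial_1,\partial_2,\eps^{-1}\partial_3)$, and
$\nabla_\eps^2y$ is the array of vectors
$(\nabla_\eps)_i(\nabla_\eps)_jy\in\R^3$. Rotations act on each of these vectors.
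\item $F_{2\times2}$ is the upper left block of $F\in\R^{3\times3}$, and
$X^\circ\in\R^{3\times3}$ is the extension of $X\in\R^{2\times2}$ by zeros.
\item $W^{2,r}_\iso(\omega)=\{y\in W^{2,r}(\omega,\R^3):
\nabla y^\top\nabla y=\Id_2\}$. For such $y$ we put
$\nu_y=\partial_1y\times\partial_2y$, $R_y=(\nabla y|\nu_y)$ and
$\Pi_y=\nabla y^\top\nabla\nu_y$. Then
$\partial_i\partial_jy=-(\Pi_y)_{ij}\nu_y$ and $\nabla\nu_y=\nabla y\,\Pi_y$.
\item $C^\infty(\ol\omega)$ consists of the smooth functions on $\omega$ with
all derivatives bounded. As $\omega$ is Lipschitz, they extend smoothly to $\R^2$.
\end{itemize}

\subsection{Three-dimensional energy functional}

We start from the non-dimensional model of \cite{BGLZ}. With constants
$\beta,\gamma>0$, the prestrain $M_\eps=\Id_3+\eps B$ and the pulled-back
permittivity $\kappa(x,F)=(\det F)F^{-1}\bfk(x)F^{-\top}$, let
\begin{align*}
\calM_\eps(y)&=\int_\Omega\Big\{\eps^{-2}W(x,\nabla_\eps y\,M_\eps^{-1})\det M_\eps
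+\eps^{\alpha_H-2}H_*(\nabla_\eps^2y)\Big\}\dd x,\\
\calE_\eps(y,\varphi)&=\int_\Omega\Big\{\frac\beta2\,
\kappa(x,\nabla_\eps y)\nabla_\eps\varphi\cdot\nabla_\eps\varphi
-\gamma\nch\varphi\Big\}\dd x,
\end{align*}
and $\calF_\eps=\calM_\eps-\calE_\eps$. The admissible classes are
\begin{align*}
\calY_1&=\big\{y\in W^{2,q_H}(\Omega,\R^3):\ \det\nabla y>0\text{ a.e.},\
(\det\nabla y)^{-1}\in L^{q_W/2}(\Omega),\ \textstyle\int_\Omega y=0\big\},\\
\calV_1&=\big\{\varphi\in W^{1,2}(\Omega):\ \textstyle\int_\Omega\varphi=0\big\}.
\end{align*}

\begin{definition}
Let $\calJ_\eps(y)=\sup_{\varphi\in\calV_1}\calF_\eps(y,\varphi)$. A pair
$(y,\varphi)$ is a \emph{min--max solution} if $y$ minimizes $\calJ_\eps$ and
$\varphi$ maximizes $\calF_\eps(y,\cdot)$. It is a \emph{saddle point} if
$\calF_\eps(y,\wh\varphi)\le\calF_\eps(y,\varphi)\le\calF_\eps(\wh y,\varphi)$
for all $(\wh y,\wh\varphi)\in\calY_1\times\calV_1$. The same notions, and
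$\calJ_0$, are defined for the functional $\calF_0$ below.
\end{definition}

\subsection{The two-dimensional limit model}

Let $(\theta,r)=(0,2)$ if $\alpha_H>2$, and $(\theta,r)=(1,q_H)$ if
$\alpha_H=2$. Let $\calY_0$ and $\calV_0$ consist of the functions with zero
mean in $W^{2,r}_\iso(\omega)$ and $W^{1,2}(\omega)$. For $\Pi\in\Sym(2)$ and
$z\in\R^3$ define the array $\calG(\Pi,z)$ by
\[
\calG_{ij}=-\Pi_{ij}e_3,\qquad \calG_{i3}=\calG_{3i}=\Pi e_i,\qquad
\calG_{33}=z\qquad(i,j\le2).
\]
With $Q_3$ from (W3) below, we set
\begin{equation}\label{eq:I}
\calI(y,X,d)=\int_\Omega\Big\{\frac12Q_3\big(x,(X+x_3\Pi_y)^\circ+d\otimes e_3-B\big)
+\theta H_*\big(\calG(\Pi_y,\partial_3d)\big)\Big\}\dd x
\end{equation}
and $\calM_0(y)=\inf_{X,d}\calI(y,X,d)$. Here $X\in L^2(\omega,\Sym(2))$ and
$d\in L^2(\Omega,\R^3)$, with $\partial_3d\in L^{q_H}$ if $\theta=1$. For
$\theta=0$ the last term is absent, and pointwise minimization gives the
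functional $\frac12\int_\omega\ol Q_2(x',\Pi_y)\dd x'$ of \cite{BGLZ}.

Put $\kappa_y=R_y^\top\bfk R_y$. For $\varphi\in\calV_0$ let $m_{y,\varphi}(x)$
be the minimizer of $m\mapsto\kappa_y(x)(\nabla\varphi,m)\cdot(\nabla\varphi,m)$.
It is a function in $L^2(\Omega)$ that may depend on $x_3$. The minimum is
given by a Schur complement of $\kappa_y$, namely the inverse of
$(\kappa_y^{-1})_{2\times2}=\nabla y^\top\bfk^{-1}\nabla y$. Accordingly, we define
\begin{equation}\label{eq:K}
\bbK_y=\int_{-1/2}^{1/2}\big(\nabla y^\top\bfk^{-1}\nabla y\big)^{-1}\dd x_3,\qquad
\calE_0(y,\varphi)=\frac\beta2\int_\omega\bbK_y\nabla\varphi\cdot\nabla\varphi\dd x'
-\gamma\int_\Omega\nch\varphi\dd x,
\end{equation}
and $\calF_0=\calM_0-\calE_0$ on $\calY_0\times\calV_0$. The unique minimizer
of $\calE_0(y,\cdot)$ is denoted by $\varphi_0[y]$.

\subsection{Assumptions for the bending model}

The following assumptions are in force in Sections \ref{sec:prelim} and \ref{sec:main}.
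\begin{enumerate}[label=(A\arabic*)]
\item $W:\Omega\times\R^{3\times3}\to[0,\infty]$ is a Borel function, lower
semicontinuous in $F$. Uniformly in $x$ it satisfies:
\begin{enumerate}[label=(W\arabic*)]
\item $W(x,RF)=W(x,F)$ for $R\in\SO(3)$;
\item $W(x,F)\ge c\dist^2(F,\SO(3))$, and $W(x,F)\le C\dist^2(F,\SO(3))$ near $\SO(3)$;
\item $W(x,\Id_3+F)=\frac12Q_3(x,F)+o(|F|^2)$ as $F\to0$, with a quadratic form $Q_3(x,\cdot)$;
\item $W(x,F)\ge c\max\{|F|^{q_W},(\det F)^{-q_W/2}\}-C$ if $\det F>0$, and
$W(x,F)=\infty$ otherwise.
\end{enumerate}
\item $H_*$ is convex and frame indifferent, and
$c|G|^{q_H}\le H_*(G)\le C(1+|G|^{q_H})$. The exponents satisfy $q_H>3$,
$q_W/2>3q_H/(q_H-3)$ and $\alpha_H\ge2$.
\item $B\in L^\infty(\Omega,\Sym(3))$.
\item $\nch\in L^\infty(\Omega)$, and $\bfk\in L^\infty(\Omega,\Sym(3))$ is
uniformly positive definite.
\end{enumerate}
These follow from the hypotheses of \cite{BGLZ}. They imply that $Q_3(x,F)$
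depends only on $\sym F$ and is comparable to $|\sym F|^2$. They also imply
$q_W>6$, so that $p_W:=2q_W/(q_W+4)>6/5$. We always take $\eps$ small.

\section{Preliminary analytical results}\label{sec:prelim}

\subsection{Properties for fixed thickness}

\begin{lemma}\label{lem:fixed}
For $y\in\calY_1$, the functional $\calE_\eps(y,\cdot)$ has a unique minimizer
$\varphi_\eps[y]$, and $\calJ_\eps(y)\ge\calM_\eps(y)$. Min--max solutions
exist, and every saddle point is a min--max solution.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:HK}, $\kappa(\cdot,\nabla_\eps y)$ is bounded and uniformly
positive definite, so the Lax--Milgram lemma gives $\varphi_\eps[y]$. Testing
with $\varphi=0$ gives $\calJ_\eps\ge\calM_\eps$.

The functional $\calJ_\eps$ is finite at a translate of $(x',\eps x_3)$. By
(W4), (A2) and Theorem~\ref{thm:HK}, a minimizing sequence has determinants
bounded away from zero and, up to a subsequence, converges weakly in
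$W^{2,q_H}$ and strongly in $C^1(\ol\Omega)$. The permittivities converge
uniformly, so $\min\calE_\eps$ converges. Fatou's lemma and the convexity of
$H_*$ show that $\calM_\eps$ is lower semicontinuous. Hence the limit minimizes
$\calJ_\eps$.

Finally, a saddle point $(y,\varphi)$ satisfies
$\calJ_\eps(y)=\calF_\eps(y,\varphi)\le\calF_\eps(\wh y,\varphi)\le\calJ_\eps(\wh y)$
for all $\wh y$.
\end{proof}

\subsection{Boundedness and convergence of the potentials}

The use of weighted gradients below follows \cite{BGNPP,BGLZ}.

\begin{proposition}\label{prop:elec}
Let $y_\eps\in\calY_1$ satisfy $\sup_\eps\calM_\eps(y_\eps)<\infty$ and
$\nabla_\eps y_\eps\to R_y$ in $L^2(\Omega)$, where $y\in\calY_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\psi_\eps\in\calV_1$ and $\sup_\eps\calE_\eps(y_\eps,\psi_\eps)<\infty$,
then a subsequence converges in $L^2(\Omega)$ to some $\psi\in\calV_0$, and
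along it $\liminf\calE_\eps(y_\eps,\psi_\eps)\ge\calE_0(y,\psi)$.
\item For each $\psi\in\calV_0$ there are $\psi_\eps\in\calV_1$ with
$\psi_\eps\to\psi$ in $L^2(\Omega)$ and $\calE_\eps(y_\eps,\psi_\eps)\to\calE_0(y,\psi)$.
\item For $\varphi_\eps=\varphi_\eps[y_\eps]$ and $\varphi=\varphi_0[y]$ we have
$\calE_\eps(y_\eps,\varphi_\eps)\to\calE_0(y,\varphi)$, $\varphi_\eps\to\varphi$
in $L^2(\Omega)$, and $\nabla_\eps\varphi_\eps\to(\nabla\varphi,m_{y,\varphi})$
strongly in $L^{p_W}(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $F_\eps=\nabla_\eps y_\eps$, $\kappa_\eps=\kappa(\cdot,F_\eps)$ and
$\Theta_\eps=1+W(\cdot,F_\eps M_\eps^{-1})$. Then $\Theta_\eps\to1$ in $L^1$,
and (W4) gives
\[
|\kappa_\eps|\le C\frac{|F_\eps|^4}{\det F_\eps}\le C\Theta_\eps^{6/q_W},\qquad
|\kappa_\eps^{-1}|\le C\frac{|F_\eps|^2}{\det F_\eps}\le C\Theta_\eps^{4/q_W}.
\]
Since $\kappa_\eps\to\kappa_y$ in measure, Vitali's convergence theorem yields
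$\kappa_\eps\to\kappa_y$ in $L^1$ and $\kappa_\eps^{-1/2}\to\kappa_y^{-1/2}$ in
$L^{q_W/2}$.

2. Put $Z_\eps=\kappa_\eps^{1/2}\nabla_\eps\psi_\eps$. As $1/p_W=1/2+2/q_W$,
the inequalities of Poincar\'e and H\"older give
$\|\psi_\eps\|_{W^{1,p_W}}\le C\|\nabla_\eps\psi_\eps\|_{L^{p_W}}\le C\|Z_\eps\|_{L^2}$.
The energy bound therefore bounds $Z_\eps$ in $L^2$. Along a subsequence,
$Z_\eps\rightharpoonup Z$ in $L^2$ and, because $p_W>6/5$, $\psi_\eps\to\psi$
in $L^2$. Moreover, $\nabla_\eps\psi_\eps\rightharpoonup\kappa_y^{-1/2}Z\in L^2$.
Thus $\psi\in\calV_0$ and $\kappa_y^{-1/2}Z=(\nabla\psi,m)$ for some
$m\in L^2(\Omega)$, and
\begin{equation}\label{eq:chain}
\liminf_{\eps\to0}\calE_\eps(y_\eps,\psi_\eps)\ge
\frac\beta2\|Z\|_{L^2}^2-\gamma\int_\Omega\nch\psi\dd x\ge\calE_0(y,\psi).
\end{equation}

3. For $\psi\in C^\infty(\ol\omega)$ and $m\in C_c^\infty(\Omega)$, the scaled
gradient of $\psi+\eps\int_0^{x_3}m\dd t$ converges uniformly to
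$(\nabla\psi,m)$. Subtract the mean and use $\kappa_\eps\to\kappa_y$ in $L^1$.
Approximating $(\psi,m_{y,\psi})$ in $W^{1,2}(\omega)\times L^2(\Omega)$ and
passing to a diagonal sequence proves (ii).

4. By (ii), $\limsup\calE_\eps(y_\eps,\varphi_\eps)\le\min\calE_0(y,\cdot)$.
So for $\psi_\eps=\varphi_\eps$ equality holds throughout \eqref{eq:chain}, and
$\psi=\varphi_0[y]$. It follows that $m=m_{y,\psi}$ and that $Z_\eps\to Z$
strongly in $L^2$. Step~1 now gives (iii), for the whole sequence since the
limit is unique.
\end{proof}

\section{Main result: dimension reduction for the electro-elastic problem}\label{sec:main}

\subsection{Dimension reduction}

We write $y_\eps\to y$ if $y_\eps$ converges to $y$ in $W^{1,2}(\Omega,\R^3)$
and $\nabla_\eps y_\eps\to R_y$ in $L^2(\Omega)$. Potentials converge in
$L^2(\Omega)$. The labels (I)--(IV) are those of \cite{BGLZ}.

\begin{theorem}\label{thm:main}
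Let $\omega$ be a bounded Lipschitz domain and assume {\rm(A1)--(A4)}.
\begin{enumerate}[label=(\alph*)]
\item Let $y_\eps\in\calY_1$ and $\varphi_\eps=\varphi_\eps[y_\eps]$ satisfy
$\sup_\eps\calF_\eps(y_\eps,\varphi_\eps)<\infty$. Along a subsequence,
$y_\eps\to y_0\in\calY_0$, $\varphi_\eps\to\varphi_0=\varphi_0[y_0]$, and
$\nabla_\eps\varphi_\eps\to(\nabla\varphi_0,m_{y_0,\varphi_0})$ strongly in
$L^{p_W}(\Omega)$. Moreover:
\begin{enumerate}[label={\rm(\Roman*)}]
\item $\liminf\calM_\eps(y_\eps)\ge\calM_0(y_0)$;
\item for every $\wh\varphi\in\calV_0$ there are $\wh\varphi_\eps\to\wh\varphi$
in $\calV_1$ with $\calE_\eps(y_\eps,\wh\varphi_\eps)\to\calE_0(y_0,\wh\varphi)$;
\item for every $\wh y\in\calY_0$ there are $\wh y_\eps\to\wh y$ in $\calY_1$
with $\limsup\calF_\eps(\wh y_\eps,\varphi_\eps)\le\calF_0(\wh y,\varphi_0)$;
\item $\calE_\eps(y_\eps,\varphi_\eps)\to\calE_0(y_0,\varphi_0)$.
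\end{enumerate}
\item The functionals $\calJ_\eps$ $\Gamma$-converge to $\calJ_0$ in
$W^{1,2}(\Omega,\R^3)$, both being extended by $+\infty$. Min--max solutions of
$\calF_\eps$ exist, and $\min\calJ_\eps\to\min\calJ_0$. Every sequence of them
has a subsequence that converges, as in {\rm(a)}, to a min--max solution of
$\calF_0$.
\item If these solutions are saddle points, then the limit is a saddle point of $\calF_0$.
\end{enumerate}
\end{theorem}

\begin{remark}[The range of $\alpha_H$ is optimal]\label{rem:alpha}
For $\alpha_H<2$, bounded energy forces $\nabla_\eps^2y_\eps\to0$ in $L^{q_H}$,
so every limit is a rigid motion. For $\alpha_H=2$, the limit $\calM_0(y)$
exceeds the one for $\alpha_H>2$ by at least $c\int_\omega|\Pi_y|^{q_H}$. Thus
the usual bending energy is the limit exactly when $\alpha_H>2$.
\end{remark}

\begin{remark}[The effective permittivity]\label{rem:perm}
In \cite{BGLZ} the limit of $\eps^{-1}\partial_3\varphi_\eps$ is taken to be
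independent of $x_3$. As a result, $\bfk$ is averaged before the Schur
complement is formed. This agrees with \eqref{eq:K} if $\bfk$ is scalar or
independent of $x_3$, but not in general. Let $\omega$ be the unit disc, $B=0$,
$\alpha_H>2$, $\nch=x_1$, $y_\eps=(x',\eps x_3)$, and
\[
\bfk=\Id_3+\tfrac12\operatorname{sgn}(x_3)(e_1\otimes e_3+e_3\otimes e_1).
\]
Averaging first gives $\Id_2$, whereas $\bbK_{y_0}=\diag(\frac34,1)$. The
Poisson equation shows that $\partial_1\varphi_0\not\equiv0$. By
Proposition~\ref{prop:elec}(iii), $\lim\calE_\eps(y_\eps,\varphi_\eps)$ is then
strictly below the lower bound (IV) stated in \cite{BGLZ}.
\end{remark}

\subsection{Proof of asymptotic upper and lower bounds}

\begin{lemma}[Lower bound]\label{lem:lower}
If $\sup_\eps\calM_\eps(y_\eps)<\infty$, then along a subsequence
$y_\eps\to y\in\calY_0$ and $\liminf\calM_\eps(y_\eps)\ge\calM_0(y)$.
\end{lemma}

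\begin{proof}
1. We have $\dist(F,\SO(3))\le C\dist(FM_\eps^{-1},\SO(3))+C\eps$. So
Theorem~\ref{thm:FJM} applies and provides $y$, $R_\eps$, $G_\eps$, $G$ and
$X$. We argue as in \cite{FJM}. Write
$R_\eps^\top\nabla_\eps y_\eps M_\eps^{-1}=\Id_3+\eps\wt G_\eps$, where
$\wt G_\eps=(G_\eps-B)M_\eps^{-1}$. Let $\chi_\eps$ be the indicator function
of $\{|\wt G_\eps|\le\eps^{-1/2}\}$. Then $\chi_\eps\wt G_\eps\rightharpoonup G-B$
in $L^2(\omega'\times(-\frac12,\frac12))$ for all $\omega'\Subset\omega$. By
(W1), (W3) and convexity of $Q_3$, the lower limit of the first part of
$\calM_\eps$ is at least $\frac12\int_\Omega Q_3(x,G-B)\dd x$. With
$d=Ge_3+(G_{31},G_{32},0)$, this is the first term of $\calI(y,\sym X,d)$.
That proves the lemma for $\alpha_H>2$.

2. Let $\alpha_H=2$. Then $\nabla_\eps^2y_\eps$ has a weak limit $\Lambda$ in
$L^{q_H}$. For $j\le2$ we have $\Lambda_{ij}=\Lambda_{ji}=\partial_j(R_ye_i)$,
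so $y\in W^{2,q_H}$. Since $R_\eps$ is independent of $x_3$, we have
$\partial_3G_\eps e_i=R_\eps^\top(\nabla_\eps^2y_\eps)_{i3}$. As $R_\eps\to R_y$
in measure, $\partial_3Ge_i=R_y^\top\Lambda_{i3}$ follows. For $i\le2$ this
vector is $\Pi_ye_i$, so $G_{3i}$ is independent of $x_3$. For $i=3$ we then
get $\Lambda_{33}=R_y\partial_3d$. Hence $\Lambda=R_y\calG(\Pi_y,\partial_3d)$.
Convexity and frame indifference of $H_*$ give the second term of $\calI$.
\end{proof}

For the upper bound we use isometries made of finitely many conical and flat
pieces. In positively oriented Cartesian coordinates, and for a function $p$ of
one variable, put $\Phi(t,s)=(t+p(t)s,s)$ and $n(t)=(1,-p(t))$. We consider
matrix fields of the form
\begin{equation}\label{eq:cone}
A(\Phi(t,s))=\frac{a(t)}{1+p'(t)s}\,n(t)\otimes n(t).
\end{equation}

\begin{definition}
Let $p$ be affine, and let $a$ be smooth and nonzero exactly on a bounded open
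interval $I_a$. Then \eqref{eq:cone} defines a \emph{cone field} on
$\{1+p'x_2>0\}$, where $(t,s)$ are smooth coordinates. A \emph{band} is a field
$\mathbf 1_UA$ on $\omega$, where $U\subset\omega$ is open,
$\ol U\subset\{1+p'x_2>0\}$, and $t\notin\ol{I_a}$ on $\omega\cap\partial U$.
Its \emph{core} is $U\cap\{t\in I_a\}$. An isometry $y$ is \emph{banded} if
$\Pi_y$ is a finite sum of bands, each in its own coordinates, with pairwise
disjoint supports in $\omega$.
\end{definition}

Bands, and hence banded isometries, belong to $C^\infty(\ol\omega)$. The next
theorem is proved in Section~\ref{sec:density}.

\begin{theorem}[Density]\label{thm:density}
Let $\omega\subset\R^2$ be a bounded Lipschitz domain and $2\le r<\infty$. The
banded isometries are strongly dense in $W^{2,r}_\iso(\omega)$. In particular,
so is $W^{2,r}_\iso(\omega)\cap C^\infty(\ol\omega,\R^3)$.
\end{theorem}

The following lemma replaces (A6). It combines Schmidt's construction on
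curved regions \cite{Sch} with wrinkling on flat regions, which Padilla-Garza
introduced for this purpose \cite{PG}. The wrinkles are Nash--Kuiper
corrugations in the form used in \cite{LP}.

\begin{lemma}[Attainable strains]\label{lem:strain}
Let $y$ be banded, and let $\omega_0\subset\omega$ be the complement of the
supports of its bands. The fields
\begin{equation}\label{eq:X}
X=\sym(\nabla y^\top\nabla w)+\tfrac12\nabla v\otimes\nabla v,\qquad
w\in C^\infty(\ol\omega,\R^3),\quad v\in C_c^\infty(\omega_0),
\end{equation}
are dense in $L^2(\omega,\Sym(2))$.
\end{lemma}

\begin{proof}
1. Adding $-Ky$ to $w$ adds $-K\Id_2$ to \eqref{eq:X}. Fix three unit vectors
$\eta_k$ at mutual angles $2\pi/3$. For $X\in C^\infty(\ol\omega,\Sym(2))$ and
large $K$, the field $X+K\Id_2$ is a combination of the $\eta_k\otimes\eta_k$
with positive coefficients. Also, $\omega_0$ and the cores cover $\omega$ up to
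a null set. It is therefore enough to produce every smooth field compactly
supported in a core, with $v=0$, and to approximate every field
$\sum_kb_k^2\,\eta_k\otimes\eta_k$ with $b_k\in C_c^\infty(\omega_0)$. We take
$w=\nabla y\,g+\zeta\nu_y$, for which
$\sym(\nabla y^\top\nabla w)=\sym\nabla g+\zeta\Pi_y$.

2. Let $X$ be smooth and compactly supported in the core of $\mathbf 1_UA$. Put
$\tau=(p(t),1)$, $f=g\cdot\tau$ and $g_1=g\cdot e_1$. The equation
$(\sym\nabla g-X)\tau=0$ is equivalent to
\[
\partial_sf=X\tau\cdot\tau,\qquad
\partial_sg_1+\frac{\partial_tf-p'g_1}{1+p's}=2X\tau\cdot e_1.
\]
Solve these linear ordinary differential equations with zero data at $s=0$.
The solution is smooth and vanishes for $t$ outside a compact subset of $I_a$.
Now $X-\sym\nabla g$ is a multiple of $n\otimes n$, so it equals $\zeta A$ with
a smooth $\zeta$ that vanishes for the same $t$. The functions $\mathbf 1_Ug$
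and $\mathbf 1_U\zeta$ lie in $C^\infty(\ol\omega)$ and produce $X$.

3. Given $g,v,b$, smooth and compactly supported in $\omega_0$, and a unit
vector $\eta$, put
\[
\wt v=v+\frac{2b}\lambda\sin(\lambda\eta\cdot x'),\qquad
\wt g=g-\frac{2b}\lambda\sin(\lambda\eta\cdot x')\nabla v
-\frac{b^2}{2\lambda}\sin(2\lambda\eta\cdot x')\eta.
\]
This changes $\sym\nabla g+\frac12\nabla v\otimes\nabla v$ by
$b^2\eta\otimes\eta+O(1/\lambda)$. Three such steps, starting from $g=0$ and
$v=0$, finish the proof.
\end{proof}

\begin{lemma}[Recovery sequence]\label{lem:upper}
For every $y\in\calY_0$ there are $y_\eps\in\calY_1$ with $y_\eps\to y$ and
$\calM_\eps(y_\eps)\to\calM_0(y)$.
\end{lemma}

\begin{proof}
1. Let $y$ be banded, let $X$ be as in \eqref{eq:X}, and let $d$ be smooth on
$\ol\Omega$. Put $u_\eps=y+\sqrt\eps\,v\nu_y+\eps w$. As $\nabla\nu_y=0$ on the
support of $v$, we have
$\nabla u_\eps^\top\nabla u_\eps=\Id_2+2\eps X+O(\eps^{3/2})$. The unit normal
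$\nu_\eps$ of $u_\eps$ equals $\nu_y+O(\sqrt\eps)$ in $C^2(\ol\omega)$. Define,
up to subtracting the mean,
\[
y_\eps=u_\eps+\eps x_3\nu_\eps+\eps^2R_y\int_0^{x_3}d(x',t)\dd t.
\]
Then $\nabla_\eps y_\eps=(\nabla u_\eps|\nu_\eps)+\eps(x_3\nabla\nu_y|R_yd)+O(\eps^{3/2})$
uniformly, and in particular $y_\eps\in\calY_1$. For
$F=\nabla_\eps y_\eps M_\eps^{-1}$ we obtain
\[
F^\top F=\Id_3+2\eps\sym\big((X+x_3\Pi_y)^\circ+d\otimes e_3-B\big)+O(\eps^{3/2}).
\]
Differentiating once more gives
$\nabla_\eps^2y_\eps=R_y\calG(\Pi_y,\partial_3d)+O(\sqrt\eps)$ uniformly. The
polar decomposition, (W1), (W3) and (A2) now yield
$\calM_\eps(y_\eps)\to\calI(y,X,d)$.

2. The functional $\calI$ is continuous with respect to $\Pi_y\in L^r$,
$X\in L^2$, $d\in L^2$ and, if $\theta=1$, $\partial_3d\in L^{q_H}$. Smooth $d$
are dense in this topology; for $\theta=1$, approximate $d(\cdot,0)$ and
$\partial_3d$ separately. Given $y\in\calY_0$, Theorem~\ref{thm:density} and
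Lemma~\ref{lem:strain} therefore provide triples $(y_k,X_k,d_k)$ as in Step~1
with $y_k\to y$ in $W^{2,r}$ and $\calI(y_k,X_k,d_k)\to\calM_0(y)$. A diagonal
sequence has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Lemma~\ref{lem:fixed} gives $\calM_\eps(y_\eps)\le\calF_\eps(y_\eps,\varphi_\eps)$.
Compactness and (I) follow from Lemma~\ref{lem:lower}. The convergence of the
potentials, (II) and (IV) follow from Proposition~\ref{prop:elec}. For (III),
take $\wh y_\eps$ from Lemma~\ref{lem:upper}. Proposition~\ref{prop:elec}(i),
applied to $\wh y_\eps$, gives
$\liminf\calE_\eps(\wh y_\eps,\varphi_\eps)\ge\calE_0(\wh y,\varphi_0)$.

(b) We have $\calJ_\eps(y)=\calM_\eps(y)-\min\calE_\eps(y,\cdot)\ge\calM_\eps(y)$.
By Proposition~\ref{prop:elec}(iii), the electrostatic term converges along
every convergent sequence with bounded mechanical energy. So
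Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\Gamma$-convergence and
equi-coercivity. Together with Lemma~\ref{lem:fixed} and (a), this proves (b).

(c) We know that $\varphi_0$ maximizes $\calF_0(y_0,\cdot)$. For
$\wh y\in\calY_0$, (b) and (III) give
\[
\calF_0(y_0,\varphi_0)=\lim\calF_\eps(y_\eps,\varphi_\eps)
\le\limsup\calF_\eps(\wh y_\eps,\varphi_\eps)\le\calF_0(\wh y,\varphi_0).\qedhere
\]
\end{proof}

\subsection{Non-existence of saddle points}

\begin{theorem}\label{thm:nosaddle}
Let $\omega$ be the unit disc, $B=0$, $\alpha_H>2$, $\beta=1$,
$\bfk=\diag(2,1,1)$ and $\nch=|x'|^2-\frac12$. Let $W$ and $H_*$ be arbitrary
subject to {\rm(A1), (A2)}. For each sufficiently small $\gamma>0$, $\calF_0$
has no saddle point, and neither has $\calF_\eps$ for all sufficiently small $\eps$.
\end{theorem}

\begin{proof}
1. By Lemma~\ref{lem:fixed} and Theorem~\ref{thm:main}(c), it suffices to treat
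$\calF_0$. Here $\calM_0(y)$ is comparable to $\|\Pi_y\|_{L^2}^2$, and
\[
\bbK_y=K(b):=\Id_2+\frac{b\otimes b}{2-|b|^2},\qquad b=\nabla y^\top e_1,\quad|b|\le1.
\]
Suppose that $(y_j,\gamma_j\psi_j)$ are saddle points for some $\gamma_j\to0$,
and let $b_j=\nabla y_j^\top e_1$. Then $\psi_j$ solves the Neumann problem for
$-\operatorname{div}(K(b_j)\nabla\psi_j)=\nch$, so it is bounded in $W^{1,2}$.
Comparison with rigid motions gives, for every constant vector $b'$ with $|b'|\le1$,
\[
\gamma_j^{-2}\calM_0(y_j)\le\frac12\int_\omega\big(K(b_j)-K(b')\big)\nabla\psi_j\cdot\nabla\psi_j\dd x'.
\]
Hence $\Pi_{y_j}\to0$ in $L^2$. Along a subsequence, $b_j$ tends to a constant
$b$ in $L^2$, and then $\psi_j\to\psi$ strongly in $W^{1,2}$. The pair
$(b,\psi)$ is a saddle point of
\[
f(b,\psi)=\int_\omega\Big\{\nch\psi-\frac12K(b)\nabla\psi\cdot\nabla\psi\Big\}\dd x'
\quad\text{on }\{|b|\le1\}\times\calV_0.
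\]

2. If $(b,\psi)$ and $(b',\psi')$ are saddle points, then so is $(b,\psi')$.
Strict concavity gives $\psi=\psi'$. Since $f$ is invariant under simultaneous
rotations of $b$ and $\psi$, the function $\psi$ is radial. It is not constant,
because $\nch$ is nonzero with mean zero. Thus
\[
\int_\omega K(b)\nabla\psi\cdot\nabla\psi\dd x'
=\Big(1+\frac{|b|^2}{2(2-|b|^2)}\Big)\int_\omega|\nabla\psi|^2\dd x'
\]
is maximal only for $|b|=1$. We conclude that
$-\Delta\psi-(b\cdot\nabla)^2\psi=\nch$, so $(b\cdot\nabla)^2\psi$ is radial.
With $\varrho=|x'|$ this means $\psi''=\psi'/\varrho$, that is,
$\psi=c_1\varrho^2+c_2$. Then $\nch$ is constant, a contradiction.
\end{proof}

\section{Density of banded isometries}\label{sec:density}

We prove Theorem~\ref{thm:density}. Fix $y\in W^{2,r}_\iso(\omega)$ and write
$R,\nu,\Pi$ for $R_y,\nu_y,\Pi_y$. By Theorem~\ref{thm:rulings}, the set $S$ on
which $\nabla y$ is not locally constant is a disjoint union of segments, the
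\emph{rulings}, and $\Pi=0$ off $S$. We shall cover most of $S$ by thin
windows and replace $\Pi$ by a band in each. The resulting field is locally the
second fundamental form of an isometry. A few further windows make this true globally.

\subsection{Holonomy and transversals}

We represent rigid motions of $\R^3$, and the elements of their Lie algebra
$\se$, by $4\times4$ matrices acting on $z\in\R^3$ as affine maps. For
$b\in\R^2$, a field $A:\omega\to\Sym(2)$ and $x\in\omega$, define
\[
J(b)=b\otimes e_3-e_3\otimes b,\qquad\Xi_j[A](x)z=J(A(x)e_j)(z-x).
\]
The rigid motion $P(x)z=y(x)+R(x)(z-x)$ is continuous in $x$, constant on
rulings and locally constant off $S$. It solves
\begin{equation}\label{eq:frame}
\partial_jP=P\,\Xi_j[A],\qquad j=1,2,
\end{equation}
with $A=\Pi$. Conversely, if a field $\wt P$ of rigid motions solves
\eqref{eq:frame} for a smooth $A$, then $\wt y(x)=\wt P(x)x$ is an isometry
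with $\Pi_{\wt y}=A$. The \emph{holonomy} $\Hol_c(A)$ along a path $c$ is the
final value of the solution of $g'=g\sum_j\Xi_j[A](c)c_j'$ that starts at the
identity. If \eqref{eq:frame} is locally solvable and the holonomy is trivial
along generators of $\pi_1(\omega)$, then it is globally solvable.

Put $\xi(t,p)z=J((1,-p))(z-te_1)$. Then
\begin{equation}\label{eq:xi}
\xi(t,p)=X_1-pX_2+tX_3,\qquad X_1z=J(e_1)z,\quad X_2z=J(e_2)z,\quad X_3z=e_3,
\end{equation}
and we let $\mathfrak m=\operatorname{span}\{X_1,X_2,X_3\}$. For a cone field
we have $\nabla t=n/(1+p's)$. Hence \eqref{eq:frame} is solved by
$\wt P(\Phi(t,s))=g(t)$, where
\begin{equation}\label{eq:ode}
g'=a(t)\,g\,\xi(t,p(t)).
\end{equation}
So \eqref{eq:frame} is locally solvable for sums of bands with disjoint supports.

A \emph{transversal} is an open segment $\sigma$ with $\ol\sigma\subset\omega$
that does not lie in a ruling. Choose coordinates with
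$\sigma=(0,L)\times\{0\}$. Let $T=\{t\in[0,L]:(t,0)\in S\}$, and write the
ruling through $(t,0)$ as
\[
\ell_t=\{\Phi(t,s):s^-(t)<s<s^+(t)\},\qquad\Phi(t,s)=(t+p(t)s,s).
\]
For $T'\subset[0,L]$ let $S_{T'}=\bigcup_{t\in T'\cap T}\ell_t$. As $T$ is
compact and the direction of the rulings is continuous, $p$ is bounded and
$|s^\pm|$ is bounded below. Since rulings do not cross, $p$ is Lipschitz; we
extend it to a Lipschitz function on $\R$. The functions $s^\pm$ are
semicontinuous. The next lemma is a version of formulas from \cite{Pak,Hor1}.

\begin{lemma}\label{lem:chart}
There is $a\in L^1(0,L)$, vanishing off $T$, such that $\Pi$ is given by
\eqref{eq:cone} a.e.\ on $S_T$, and $P(t):=P(t,0)$ is an absolutely continuous
solution of \eqref{eq:ode}. For Borel sets $T'\subset T$,
\begin{equation}\label{eq:E}
\int_{S_{T'}}|\Pi|^r\dd x=\int_{T'}E\dd t,\qquad
E(t)=|a(t)|^r|n(t)|^{2r}\int_{s^-(t)}^{s^+(t)}(1+p'(t)s)^{1-r}\dd s.
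\end{equation}
Moreover, $1+p'(t)s^\pm(t)>0$ for almost every $t$ with $a(t)\ne0$.
\end{lemma}

\begin{proof}
For almost every small $s$, the map $t\mapsto P(\Phi(t,s))$ is absolutely
continuous. It agrees with $P(t)$ on $T$, and $P(t)$ is continuous and locally
constant off $T$. So $P(t)$ is absolutely continuous.

Neighbouring rulings do not cross, so for almost every $t\in T$ the affine
function $1+p'(t)s$ is nonnegative, and hence positive, on $(s^-(t),s^+(t))$.
It is the Jacobian of $\Phi$. By the area formula, preimages of null subsets of
$S_T$ are null. The chain rule for approximate derivatives therefore applies to
$P(\Phi(t,s))=P(t)$ almost everywhere. The $s$-derivative gives
$\Pi\,(p,1)^\top=0$, so $\Pi=\lambda\,n\otimes n$. The $t$-derivative gives
$P'=\lambda(1+p's)P\xi(t,p)$. Thus $a:=\lambda(1+p's)$ depends only on $t$.
The area formula yields \eqref{eq:E}. Finally, as $r\ge2$, the inner integral
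in \eqref{eq:E} diverges if $1+p'(t)s$ vanishes at an endpoint.
\end{proof}

Set $E=0$ off $T$. We call $t_0\in T\cap(0,L)$ \emph{regular} if:
\begin{itemize}
\item $a(t_0)\ne0$, $p$ is differentiable at $t_0$, and $1+p'(t_0)s^\pm(t_0)>0$;
\item $t_0$ is a Lebesgue point of $a$ and of $E$;
\item $a$, $p'$ and $s^\pm$ are continuous at $t_0$ along a set $T_0\subset T$
that has density one at $t_0$.
\end{itemize}
Almost every $t$ with $a(t)\ne0$ is regular.

\subsection{Windows}

Fix a regular point $t_0$ and let $z^\pm$ be the endpoints of $\ell_{t_0}$. In
this subsection $o$ and $O$ refer to $h\to0$. Pick $t^\pm\in T_0$ with
$t^\pm=t_0\pm h+o(h)$, and put $I=[t^-,t^+]$. Along $\ell_{t^\pm}$ we have
\begin{equation}\label{eq:sides}
x_1-t_0-p(t_0)x_2=\pm h\,(1+p'(t_0)x_2)+o(h),
\end{equation}
and $1+p'(t_0)x_2$ is bounded away from zero there. So these two rulings have
disjoint closures. Their endpoints tend to $z^\pm$. Join the two endpoints near
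$z^+$, and the two near $z^-$, by arcs of $\partial\omega$ of diameter $o(1)$.
We obtain a Jordan curve. The \emph{window} $U$ is the part of $\omega$ inside
this curve, and $\ell_{t^\pm}$ are its \emph{sides}. It has the following properties.
\begin{enumerate}[label=(U\arabic*)]
\item $\omega\cap\partial U$ is the union of the sides. Hence $U$ and $\ol U$
contain every ruling that they meet.
\item $\ol U$ lies in an $o(1)$-neighbourhood of $\ell_{t_0}$, since the curve
does. For fixed $\rho>0$ and small $h$, the part of $U$ with
$s^-(t_0)+\rho<x_2<s^+(t_0)-\rho$ is the trapezoid between the sides, and the
closure of this trapezoid lies in $\omega$.
\item $\ol U$ contains the rulings through $I$, and any other ruling in $\ol U$
has length $o(1)$. Indeed, by (U2) each endpoint of a ruling in $U$ is close to
$z^+$ or $z^-$.
\item Two windows have disjoint closures in $\omega$ if neither closure
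contains a side of the other, for then their intersection has no boundary in
the connected set $\omega$. By (U1) and (U2), this applies to small windows
over disjoint intervals of one transversal, to small windows about different
rulings, and to a small window about a ruling that misses the closure of a
given window.
\end{enumerate}

\begin{lemma}[Approximating windows]\label{lem:approx}
Let $\delta>0$. For all small $h$ there is a band $\mathbf 1_UA$, with data
$\wt a,\wt p$ in \eqref{eq:cone}, such that
\begin{equation}\label{eq:approx}
\int_\omega|\mathbf 1_UA-\mathbf 1_{S_I}\Pi|^r\dd x\le\delta\int_IE\dd t,\qquad
\int_I|\wt a\,\xi(t,\wt p)-a\,\xi(t,p)|\dd t\le C_\sigma\delta\int_I|a|\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and
$\int_{-1}^1(1-\chi)<\delta$, such that $\{\chi>0\}$ is an interval. Set
\[
\wt a(t)=a(t_0)\chi\Big(\frac{t-t_0}h\Big),\qquad\wt p(t)=p(t_0)+p'(t_0)(t-t_0).
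\]
By \eqref{eq:sides} and (U2), $\mathbf 1_UA$ is a band for small $h$. The second
estimate holds because $t_0$ is a Lebesgue point of $a$.

On $\ell_t$ with $t\in I\cap T_0$, the coordinate of the cone field is
$t+o(h)$. Hence $A=\chi((t-t_0)/h)\Pi+o(1)$ uniformly on $S_{I\cap T_0}$, and
$\Pi$ is bounded there. Therefore
\[
\int_{S_{I\cap T_0}}|A-\Pi|^r=hE(t_0)\int_{-1}^1(1-\chi)^r+o(h),\qquad
\int_{S_{I\cap T_0}}|A|^r=hE(t_0)\int_{-1}^1\chi^r+o(h).
\]
By (U2), $\int_U|A|^r\le hE(t_0)\int\chi^r+o(h)$. So the integral of $|A|^r$
over $U\setminus S_{I\cap T_0}$ is $o(h)$. Also $\int_{I\setminus T_0}E=o(h)$.
Since $\int_IE=2hE(t_0)+o(h)$, the first estimate follows.
\end{proof}

\begin{lemma}[Correcting windows]\label{lem:control}
Let $Z$ range over a bounded subset of $\mathfrak m$. For small $h$ there is a
sum $A_Z$ of at most three bands in $U$, with disjoint supports, that depends
continuously on $Z$, is bounded uniformly in $h$ and $Z$, and satisfies
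\[
\Hol_I(A_Z)=P(t^-)^{-1}P(t^+)+h^2Z+O(h^3).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be smooth, even, positive exactly on $(-1,1)$, zero elsewhere, and
of integral one. For a small constant $c>0$ and $j=1,2,3$, put
$t_j=t_0+4c(j-2)h$. Use the profiles and constant slopes
\[
a_j(t)=\frac{\lambda_j}{ch}\psi\Big(\frac{t-t_j}{ch}\Big),\qquad
p_1=p_2=p(t_0),\quad p_3=p(t_0)+c^2h.
\]
The three fields \eqref{eq:cone} are supported in strips. As $\omega$ is
bounded, \eqref{eq:sides} allows us to fix $c$ so that the strips are disjoint
in $\omega$ and miss the sides of $U$. Let $A_Z$ be the sum of the fields,
restricted to $U$, where the $\lambda_j$ solve
\begin{equation}\label{eq:moments}
\sum_j\lambda_j\,\xi(t_j,p_j)=\int_Ia\,\xi(t,p)\dd t+h^2Z.
\end{equation}
Write $\xi_0=\xi(t_0,p(t_0))$. In the basis $\xi_0,X_3,X_2$ of $\mathfrak m$,
this system prescribes $\sum_j\lambda_j=O(h)$, $4ch(\lambda_3-\lambda_1)=O(h^2)$
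and $c^2h\lambda_3=O(h^2)$. So it has a unique solution, and $\lambda_j=O(h)$.
In particular, $A_Z$ is bounded.

On $I$, both the old and the new equation have the form $g'=gN$, with
$N=b(t)(\xi_0+O(h))$ and $\int_I|b|=O(h)$. Picard iteration gives the holonomy
\[
\Id+\int_IN\dd t+\frac12\Big(\int_Ib\dd t\Big)^2\xi_0^2+O(h^3).
\]
By \eqref{xi-dummy} the two values of $\int_IN$ differ by $h^2Z$. The two
values of $\int_Ib$ differ by $O(h^2)$, so their squares differ by $O(h^3)$.
\end{proof}

\begin{lemma}\label{lem:span}
If $P$ is not constant on $\sigma$, then the spaces
$P(t)\,\mathfrak m\,P(t)^{-1}$, with $t$ regular, span $\se$.
\end{lemma}

\begin{proof}
The regular points form a set $T_*$ of positive measure. Let $u(t)=y(t,0)$.
The space $P(t)\mathfrak mP(t)^{-1}$ consists of the maps
$z\mapsto w\times(z-u(t))+c\,\nu(t)$ with $w\perp\nu(t)$ and $c\in\R$. Suppose
that the functional $(z\mapsto w\times z+v)\mapsto m\cdot w+f\cdot v$ vanishes
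on all these spaces. Then on $T_*$
\[
f\cdot\nu=0,\qquad m-u\times f=\mu\nu,\qquad\text{where }\mu=(m-u\times f)\cdot\nu.
\]
All these functions are absolutely continuous, with $u'=Re_1$ and $\nu'=aRn$.
Differentiating at almost every point of $T_*$ gives
\[
f\cdot Rn=0,\qquad-Re_1\times f=\mu'\nu+\mu aRn.
\]
Since $f$ is tangential, $Re_1\times f$ is normal. So $\mu=0$, and then
$\mu'=0$, almost everywhere on $T_*$. Hence $f$ is parallel to $Re_1$. From
$f\cdot Rn=0$ and $e_1\cdot n=1$ we get $f=0$, and then $m=0$.
\end{proof}

\subsection{Closing the surface around the holes}

Choose a finite connected graph $\Gamma\subset\omega$ whose loops generate
$\pi_1(\omega)$ and whose edges are disjoint open segments. If $\omega$ is
simply connected, a point will do. A ruling may cross several edges, so their
holonomies cannot be adjusted independently. The next lemma resolves this.

\begin{lemma}\label{lem:parallel}
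After a subdivision of the edges, no ruling that meets a transversal edge
contains a vertex. Moreover, two transversal edges either meet no common
ruling, or they meet the same rulings, in the same or in the opposite order.
\end{lemma}

\begin{proof}
1. Every component of $\R^2\setminus\omega$ contains a disc of some fixed
radius $\rho>0$. Let $\sigma\neq\sigma'$ be transversal edges. Split $\sigma$
into finitely many intervals $I$, so short that any two rulings through one of
them lie in a strip of width $\rho$. Suppose that two rulings through $I$ meet
$\sigma'$. Together with $\sigma$ and $\sigma'$ they bound a simple
quadrilateral. Its boundary lies in $\omega$, and it is too thin to contain a
component of $\R^2\setminus\omega$. Hence it lies in $\omega$. A ruling that
enters it through $\sigma$ must leave through $\sigma'$, and conversely.

Let $T_I$ be the set of points of $I\cap S$ whose ruling meets $\sigma'$, and
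let $T_I'\subset\sigma'$ be the set of these intersection points. We have shown
that each of the two sets is the intersection of an interval with $S$, and that
the rulings define a monotone bijection between them.

2. Mark the rulings through the vertices, and through the infima and suprema of
all nonempty sets $T_I$ and $T_I'$, for all pairs of edges. These are finitely
many. Subdivide the transversal edges where they meet marked rulings. The first
claim follows. Let new edges $e\subset\sigma$ and $e'\subset\sigma'$ meet a
common ruling, passing through $T_I$ say. Then $e\cap S\subset T_I$ and
$e'\cap S\subset T_I'$. The monotone bijection preserves marked points, so it
maps $e\cap S$ onto $e'\cap S$.
\end{proof}

We call transversal edges \emph{parallel} if they meet the same rulings, and we
orient parallel edges compatibly. Recall that $P$ is continuous, constant on
rulings and locally constant off $S$. So parallel edges have the same value of
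$P$ at their initial points $\sigma^-$, and likewise at their endpoints
$\sigma^+$. Choose representatives $\sigma_1,\dots,\sigma_k$ of those classes
along which $P$ is not constant. Along the edges outside these classes, $P$ is
constant.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
1. \emph{Transversals.} Let $\eta>0$. Each $x\in S$ lies on a transversal that
meets the rulings through all nearby points of $S$. So countably many
transversals meet all rulings. Choose $\sigma_{k+1},\dots,\sigma_N$ such that
the rulings through $\sigma_1,\dots,\sigma_N$ carry all but $\eta$ of
$\int_\omega|\Pi|^r$.

We use only windows about rulings that meet one of $\sigma_1,\dots,\sigma_k$
or miss $\Gamma$. By (U2) and (U3), we can take them so small that the
following holds. The set $\ol U$ meets $\Gamma$ only in edges crossed by the
central ruling. It meets each of them in one segment, which runs from side to
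side within the trapezoid of (U2). Finally, the short rulings in (U3) miss
$\sigma_1,\dots,\sigma_N$.

For the bands of a window, \eqref{eq:frame} is solvable on the trapezoid, and
the solution is constant along each side. So the holonomy across the window is
the same on all edges that cross it. Consequently, let $\wt\Pi$ be a sum of
bands in finitely many such windows, with disjoint closures in $\omega$. If
\begin{equation}\label{eq:closing}
\Hol_{\sigma_i}(\wt\Pi)=P(\sigma_i^-)^{-1}P(\sigma_i^+),\qquad i=1,\dots,k,
\end{equation}
then the same identity holds for every edge of $\Gamma$. All loops then have
trivial holonomy, and $\wt\Pi=\Pi_{\wt y}$ for a banded isometry $\wt y$.

2. \emph{Correcting windows.} Fix $i\le k$. By Lemma~\ref{lem:span} there are
finitely many regular points $t_l$ on $\sigma_i$ and linear maps
$L_l:\se\to\mathfrak m$ with $\sum_lP(t_l)(L_lZ)P(t_l)^{-1}=Z$. For
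$Z\in\se$ with $|Z|\le1$, place at each $t_l$ the window and the field
$A_{L_lZ}$ of Lemma~\ref{lem:control}. Keep the equation of
Lemma~\ref{lem:chart} on the rest of $\sigma_i$, and let $\mathcal H_i(Z)$ be
the resulting holonomy. Since $P(t_l^\pm)=P(t_l)+O(h)$,
\[
P(\sigma_i^-)\mathcal H_i(Z)P(\sigma_i^+)^{-1}
=\prod_l\Big(\Id+h^2P(t_l^-)(L_lZ)P(t_l^+)^{-1}+O(h^3)\Big)=\Id+h^2Z+O(h^3).
\]
Fix $h$ so small that, for all $i\le k$ and $|Z|\le1$,
\begin{equation}\label{eq:degree}
\big|h^{-2}\log\big(P(\sigma_i^-)\mathcal H_i(Z)P(\sigma_i^+)^{-1}\big)-Z\big|\le\tfrac12.
\end{equation}
We also require that all these windows have disjoint closures in $\omega$, and
that the integrals of $|\Pi|^r$ and of the $r$-th power of the new fields over
their union are below $\eta$. This is possible because their area tends to zero.

3. \emph{Approximating windows.} Let $\delta>0$ and treat
$\sigma_1,\dots,\sigma_N$ in turn. On $\sigma_i$, consider the regular points
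whose rulings miss the closures of all earlier windows and, if $i>k$, miss
$\Gamma$. By Lemma~\ref{lem:approx} and (U4), each such point lies in
arbitrarily short intervals $I$ whose windows satisfy \eqref{eq:approx} and
avoid the earlier ones. Vitali's covering theorem gives finitely many disjoint
such intervals that cover these points, up to a set on which
$\int(E+|a|)\dd t<\delta$. Let $\wt\Pi$ be the sum of all bands from Steps 2
and 3. It depends on parameters $Z_1,\dots,Z_k$ in the unit ball of $\se$.

Let $S^*$ be the union of the sets $S_I$ from this step. A ruling through
$\sigma_i$ that meets the closure of an earlier window lies in $S^*$ or in the
closure of a correcting window. A ruling that meets $\Gamma$ passes through a
vertex, or through one of $\sigma_1,\dots,\sigma_k$, or through a transversal
edge along which $P$ is constant. By \eqref{eq:E}, rulings of the first and
third kind carry no part of $\int|\Pi|^r$. Hence
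$\int_{\omega\setminus S^*}|\Pi|^r\le2\eta+N\delta$. As the windows are
disjoint, \eqref{eq:approx} gives, uniformly in the parameters,
\begin{equation}\label{eq:final}
\|\wt\Pi-\Pi\|_{L^r}^r\le C_r\big(\eta+N\delta+\delta\|\Pi\|_{L^r}^r\big).
\end{equation}

4. \emph{Choice of the parameters.} For $i\le k$, the only windows that meet
$\sigma_i$ are those built on $\sigma_i$. By \eqref{eq:approx}, the
coefficients of the equations defining $\Hol_{\sigma_i}(\wt\Pi)$ and
$\mathcal H_i(Z_i)$ differ by $O(\delta)$ in $L^1$. For small $\delta$,
Gronwall's inequality and \eqref{eq:degree} show that the continuous map
\[
\Psi_i(Z_i)=h^{-2}\log\big(P(\sigma_i^-)\Hol_{\sigma_i}(\wt\Pi)P(\sigma_i^+)^{-1}\big)
\]
satisfies $|\Psi_i(Z)-Z|\le1$ on the closed unit ball. By Brouwer's theorem,
$Z\mapsto Z-\Psi_i(Z)$ has a fixed point. There $\Psi_i=0$, which is
\eqref{eq:closing}.

5. \emph{Convergence.} Choosing first $\eta$ and then $\delta$ small in
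\eqref{eq:final}, we obtain banded isometries $y_j$ with $\Pi_{y_j}\to\Pi$ in
$L^r$. We have
$\partial_i(R_{y_j}R^\top)=R_{y_j}J((\Pi_{y_j}-\Pi)e_i)R^\top\to0$ in $L^r$. By
Poincar\'e's inequality, after composing $y_j$ with rigid motions,
$R_{y_j}\to R$ and $y_j\to y$ in $L^r$. Then
$\nabla^2y_j=-\Pi_{y_j}\otimes\nu_{y_j}\to\nabla^2y$ in $L^r$ by dominated
convergence.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

By Theorem~\ref{thm:nosaddle}, a convergence statement about saddle points
alone can be empty, even for a homogeneous disc without prestrain. The
min--max problem does not have this defect, and it contains all saddle points
among its solutions. Our example uses an anisotropic permittivity. We have not
decided whether saddle points of $\calF_\eps$ always exist for scalar $\bfk$,
where the limit problem decouples.

We have kept the growth exponents of \cite{BGLZ}, which enter already at fixed
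thickness through Theorem~\ref{thm:HK}. As in that paper, no boundary
conditions are imposed on the deformation, and the approximations of
Theorem~\ref{thm:density} are not claimed to preserve boundary values.

\appendix
\section{Auxiliary tools}\label{app}

\begin{theorem}[Healey--Kr\"omer \cite{HK}]\label{thm:HK}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $q>3$ and
$p\ge3q/(q-3)$. For each $C>0$ there is $c>0$ with the following property. If
$\det\nabla y>0$ a.e.\ and
$\|y\|_{W^{2,q}}+\|(\det\nabla y)^{-1}\|_{L^p}\le C$, then $\det\nabla y\ge c$
on $\ol\Omega$.
\end{theorem}

\begin{theorem}[{Friesecke--James--M\"uller \cite[Theorem 4.1 and proof of Theorem 6.1(i)]{FJM}}]\label{thm:FJM}
Let $y_\eps\in W^{1,2}(\Omega,\R^3)$ have zero mean and satisfy
$\int_\Omega\dist^2(\nabla_\eps y_\eps,\SO(3))\dd x\le C\eps^2$. Along a
subsequence, $y_\eps\to y\in W^{2,2}_\iso(\omega)$ in $W^{1,2}$ and
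$\nabla_\eps y_\eps\to R_y$ in $L^2$. There are measurable
$R_\eps:\omega\to\SO(3)$ and $G\in L^2(\Omega,\R^{3\times3})$ such that
\[
G_\eps:=\eps^{-1}(R_\eps^\top\nabla_\eps y_\eps-\Id_3)\rightharpoonup G
\quad\text{in }L^2(\omega'\times(-\tfrac12,\tfrac12))\text{ for all }\omega'\Subset\omega.
\]
Moreover, $G_{2\times2}=X(x')+x_3\Pi_y(x')$ for some $X\in L^2(\omega,\R^{2\times2})$.
\end{theorem}

\begin{theorem}[Developability \cite{Kir,Pak,MP,Hor2}]\label{thm:rulings}
Let $\omega$ be a bounded Lipschitz domain and $y\in W^{2,2}_\iso(\omega)$.
Then $y\in C^1(\omega,\R^3)$. Let $S$ be the relatively closed set of points
near which $\nabla y$ is not constant. Through each $x\in S$ passes an open
segment in $\omega$, with both endpoints on $\partial\omega$, on which
$\nabla y$ is constant. These segments lie in $S$, any two of them are equal or
disjoint, and their direction is continuous on $S$.
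\end{theorem}

The last sentence follows from the preceding ones. Indeed, let $\ell$ be such a
segment through $x\in S$. There are $x_j\in S$ with $x_j\to x$ and
$\nabla y(x_j)\ne\nabla y(x)$. Their segments miss $\ell$, so they become
parallel to $\ell$ and accumulate at each of its points. Hence $\ell\subset S$,
and no segment on which $\nabla y$ is constant can cross $\ell$. Disjointness
implies continuity of the direction.

\end{document}
```

Correction: in the last paragraph of the proof of the lemma "Correcting windows", the reference `\eqref{xi-dummy}` should read `\eqref{eq:xi} and \eqref{eq:moments}`.
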